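# Null Geodesics of the Kerr Exterior with Prescribed Endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null geodesics of the Kerr exterior are known explicitly in terms of their initial data. We classify them by their endpoints. Every light ray follows a great circle that turns about the spin axis, and we prove that each initial heading, arc length and final radius belong to exactly one ray. The result holds for all spins $0<a\le M$ and includes vortical, critical and negative-energy rays. For generic latitudes, it follows that the rays from a point to a circle of latitude form a single loop at each order, that every order contains an image, and that order zero decides which events are causally related.

## I. Introduction

Light propagation poses two problems: to follow a ray from given initial data, and to find all rays with given endpoints. In the Kerr spacetime the first has been solved in great detail. Carter [1] reduced it to quadratures. Gralla and Lupsasca [2] classified the roots of the potentials and wrote the generic exterior rays as explicit curves. Later work refined the classification [3] and merged the cases into one set of formulas [4].

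The second, known as the emitter-observer problem [5], is the one that lensing requires. The integrals of Ref. [2] turn it into transcendental equations for two conserved quantities, one system for each choice of signs and turning numbers. They do not tell us which systems have solutions, or how the solutions fit together. Current methods search for them numerically [6,7], and the most recent relies on a uniqueness property that was only checked numerically [7].

In this paper we give an existence and uniqueness theorem for rays with prescribed endpoints. We introduce labels in which the angular motion is a great circle, and we prove that the arc length traveled is monotonic along each family of rays with a common heading. No far-field, weak-field or small-spin approximation is made, and both endpoints may lie in the ergoregion.

Section II states the results. Section III treats the angular motion, and Sec. IV treats the radial motion with the help of Apps. A and B. Section V derives the lens equation. We compare with earlier work in Sec. VI and give a practical recipe in Sec. VII.

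## II. General approach

We use Boyer-Lindquist coordinates with $0<a\le M$ and set
$$\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2,\qquad r_+=M+\sqrt{M^2-a^2}.$$
In the exterior $r>r_+$ we have $0<\sqrt\Delta\le r-a$.

A *ray* is a segment of a future-directed null geodesic in the exterior, with momentum $p^\mu$ defined up to a positive factor. Let $E$, $L$ and $Q$ be its energy, angular momentum and Carter constant. We do not divide by $E$, which may vanish. With a dot for the derivative in Mino time $\tau$ [8], so that $\dot x^\mu=\Sigma p^\mu$, the equations of motion are
$$\dot r^2=R=P^2-K\Delta,\qquad \dot\theta^2=\Theta=Q+a^2E^2\cos^2\theta-L^2\cot^2\theta,\tag{1}$$
$$\dot\phi=\frac{a(2MrE-aL)}{\Delta}+\frac{L}{\sin^2\theta},\qquad \dot t=\frac{(r^2+a^2)P}{\Delta}+a(L-aE\sin^2\theta).\tag{2}$$
Here $P=(r^2+a^2)E-aL$ and $K=Q+(L-aE)^2$. Future orientation means $P>0$.

Fix a source event $(t_s,r_s,\theta_s,\phi_s)$ with $0<\theta_s<\pi$, where $\tau=0$. We describe the initial angular momenta by a *heading* $\chi$ and a real number $v$:
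$$p_\theta=v\cos\chi,\qquad L=B\sin\theta_s\sin\chi,\qquad B=\sqrt{v^2+a^2E^2\sin^2\theta_s}.\tag{3}$$
Let $\mathbf n(\psi)$ be the unit-speed great circle that leaves $(\theta_s,\phi_s)$ in the direction $\cos\chi\,\mathbf e_\theta+\sin\chi\,\mathbf e_\phi$. Section III establishes three facts:

- The angular position of the ray is $\mathbf n(\psi(\tau))$ rotated about the spin axis by an angle $\Phi(\tau)$. The *arc* $\psi$ obeys $\psi(0)=0$ and $\dot\psi(0)=v$.
- Each triple $(\chi,v,\dot r_s)$ with $(v,\dot r_s)\ne(0,0)$ determines one future null momentum. We may therefore write $(v,\dot r_s)=(\sin\alpha,\cos\alpha)$.
- The only redundancy is that $(\chi,v)$ and $(\pi-\chi,-v)$ label the same ray, with opposite signs of $\psi$.

Our main result is the following.

**Theorem 1.** *The map*
$$(\chi,\alpha,\tau)\mapsto\big(\chi,\,r(\tau),\,\psi(\tau)\big),$$
*defined for $\tau>0$ as long as $r_+<r(\tau)<\infty$, is a real-analytic diffeomorphism onto the set of all $(\chi,r_o,\psi_o)$ with $r_o>r_+$, $\psi_o\in\mathbb R$ and $(r_o,\psi_o)\ne(r_s,0)$.*

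Thus every heading, final radius and nonzero arc is realized by exactly one ray, just as in the Schwarzschild spacetime.

We call $N=\lfloor|\psi_o|/\pi\rfloor$ the *order* of a ray. For nonvortical rays it is the number of completed polar half-librations, as in Ref. [6]. A *receiver* is a timelike worldline $r=r_o$, $\theta=\theta_o$, $\phi=\phi_0+\Omega t$. One passes through every exterior event.

**Theorem 2.** *Let $\theta_o\ne\theta_s,\ \pi-\theta_s$.*

*(i) If $0<\theta_o<\pi$, then for each $N\ge0$ the rays of order $N$ from the source to the circle $(r_o,\theta_o)$ form exactly one closed analytic loop.*

*(ii) The number of rays of order $N$ that meet a receiver is finite, and it is odd when counted with multiplicity. If the receiver is on the axis, there is exactly one.*

*(iii) An event on a receiver lies in the causal future of the source if and only if it is no earlier than the first arrival of a ray of order zero.*

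The isometry $(t,\phi)\to(-t,-\phi)$ gives the same statements for the past light cone of an observer.

## III. Angular potential and great circles

### A. Labels

Define
$$c=\sin\theta_s\sin\chi,\qquad \sigma=\sqrt{1-c^2},\qquad w=B^2-a^2E^2,\qquad \kappa=B-aEc\ge0.$$
The number $c$ is the cosine of the inclination of the great circle. Evaluating the constants at the source with Eq. (3) gives
$$L=Bc,\qquad Q=w\sigma^2,\qquad K=\kappa^2.\tag{4}$$
With $x=\cos\theta$, the potentials become
$$\sin^2\theta\,\Theta=(\sigma^2-x^2)(w+a^2E^2x^2),\tag{5}$$
$$R=(r^2+a^2\sigma^2)(E^2r^2-w)+2Mr\kappa^2.\tag{6}$$

For $E\ne0$, put $v=a|E|\sin\theta_s\sinh\xi$. Then Eq. (3) reads
$$\frac{L}{\sin\theta_s}+ip_\theta=a|E|\sin\theta_s\,\sin(\chi+i\xi).$$
These are elliptic coordinates, so every momentum has exactly the labels $(\chi,v)$ and $(\pi-\chi,-v)$. For $E=0$ the same conclusion is immediate.

Given $(\chi,v,\dot r_s)$, the energy is fixed by $P(r_s)=\sqrt{\dot r_s^2+\kappa^2\Delta(r_s)}$. Since $|\partial_EB|\le a$, the difference of the two sides increases with $E$ at a rate of at least
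$$r_s^2-2a\sqrt{\Delta(r_s)}\ge r_s^2-2a(r_s-a)>0.$$
There is therefore exactly one solution. It has $B>0$ and $P(r_s)>0$, because the vanishing of either forces $v=\dot r_s=0$. Hence it depends analytically on the labels.

### B. Polar motion

Along the great circle, $\cos\theta=\sigma\sin\vartheta$ with $\vartheta=\vartheta_s+\psi$, where
$$\sigma\sin\vartheta_s=\cos\theta_s,\qquad \sigma\cos\vartheta_s=-\sin\theta_s\cos\chi.$$
We define $\psi(\tau)$ by the pendulum equation
$$\ddot\psi=a^2E^2\sigma^2\sin\vartheta\cos\vartheta,\qquad \psi(0)=0,\qquad \dot\psi(0)=v,\tag{7}$$
whose first integral is
$$\dot\psi^2=w+a^2E^2\sigma^2\sin^2\vartheta=B^2-a^2E^2\sin^2\theta.\tag{8}$$
Then $x=\sigma\sin\vartheta$ satisfies $\ddot x=(a^2E^2\sigma^2-w)x-2a^2E^2x^3$. This is the second-order polar equation belonging to Eq. (5), and the initial data agree with Eq. (3). Hence $x=\cos\theta(\tau)$ along the ray.

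There are two types of motion.

- **Ordinary rays** ($w>0$). Here $\dot\psi$ never vanishes, and $\psi$ advances by $\pi$ in each half-libration.
- **Vortical rays** ($w\le0$, including the borderline case). Here $E>0$, since otherwise $P\le0$. Equation (6) gives $R\ge E^2r^4$, so there is no radial turning point.

### C. Azimuthal motion

The azimuth of the great circle advances at the rate $c/\sin^2\theta$ per unit arc. When $c=0$, it jumps by $\pi$ at the poles, as does $\phi$. Subtracting this advance from Eq. (2) gives
$$\dot\Phi=\frac{a(2MrE-aBc)}{\Delta}+\frac{c(B-\dot\psi)}{\sin^2\theta}
=\frac{a(2MrE-aBc)}{\Delta}+\frac{a^2E^2c}{B+\dot\psi}.\tag{9}$$

The last form is regular along every ray with $\psi_o>0$, even on the axis. For ordinary rays this holds because $\dot\psi>0$. For vortical rays, scale to $E=1$. The total Mino time is less than $\int_{r_+}^\infty dr/r^2\le1/a$, while Eqs. (7) and (8) give $|\ddot\psi|\le a^2\sin\theta\le aB$. So $\dot\psi$ varies by less than $B$. Since it is positive somewhere, $B+\dot\psi>0$ everywhere.

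The same bound on the Mino time gives $|\psi_o|<1$ for vortical rays. They all have order zero.

## IV. Radial potential

Throughout this section the heading $\chi$ is fixed, and hence so are $c$, $\sigma$ and $\vartheta_s$. We write $r_<$ and $r_>$ for the smaller and the larger of $r_s$ and $r_o$.

### A. Classification of radial motion

Scale ordinary rays to $B=1$, so that $|aE|<1$ and $\kappa>0$. Then
$$P-\kappa\sqrt\Delta=\big(r^2+a^2+ac\sqrt\Delta\big)\big[E-V(r)\big],\qquad V=\frac{\sqrt\Delta+ac}{r^2+a^2+ac\sqrt\Delta}.\tag{10}$$
Future-directed motion is allowed exactly where $E\ge V(r)$. Moreover,
$$|aV|\le\tfrac12.\tag{11}$$
Indeed, after clearing the denominator both inequalities are linear in $c$, and at $c=\pm1$ they follow from $0<\sqrt\Delta\le r-a$.

At a critical point of $V$, the choice $E=V$ gives $R=R'=0$. These two conditions imply
$$R''=2\kappa^2\left[\frac{(r-M)^2}{\Delta}-\frac Mr\right]>0.$$
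Every critical point is thus a nondegenerate maximum, so there is at most one. Also, $V\sim1/r$ at infinity, and for $a<M$ the function $V$ increases near $r_+$.

Hence there is a radius $\tilde r\ge r_+$ with $V'>0$ below it and $V'<0$ above it. The value $\tilde r=r_+$ can occur only if $a=M$. At the energy $\tilde V=V(\tilde r)$, the potential $R$ has a double zero at $\tilde r$. (If $\tilde r=r_+=M$, this holds because $P$ and $\sqrt\Delta$ both vanish there.)

A ray therefore has at most one turning point. It is either a *periapsis* above $\tilde r$ or an *apoapsis* below $\tilde r$, corresponding to cases Ib and Ia of Ref. [2]. We call a ray with no turning point *direct*.

### B. Monotonicity of the arc

**Lemma 1.** *For vortical rays from $r_s$ to $r_o$, scaled to $E=1$, we have $d\psi_o/dv>0$.*

*Proof.* Let $T<1/a$ be the elapsed Mino time, and let $j=\partial\psi/\partial v$ at fixed $\tau$. Then
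$$\frac{d\psi_o}{dv}=j(T)+\dot\psi(T)\frac{dT}{dv}.$$
By Eq. (7), $\ddot j=a^2\sigma^2\cos(2\vartheta)\,j$ with $j(0)=0$ and $\dot j(0)=1$. Sturm comparison gives $j(T)\ge\sin(aT)/a$.

By Eq. (6),
$$\frac{dT}{dv}=-v\int_0^T\frac ZR\,d\tau,\qquad Z=\frac{2Mr\kappa}{B}-r^2-a^2\sigma^2.$$
Put $D=B^2-a^2c^2$. Since $\sin^2\theta\ge c^2$, Eq. (8) gives $|v\dot\psi(T)|\le D$. Since $B\le a$, we have $D\le a^2\sigma^2$ and $D/B\le a\sigma^2$.

We claim that $D|Z|/R\le a^2/r^2$. Equation (6) gives $R\ge r^2(r^2+a^2\sigma^2)$, which settles the case $Z\le0$. For $Z>0$, the inequality $2Mr\le r^2+a^2$ gives $Z\le a^2c^2+(r^2+a^2)a|c|/B$. Hence
$$DZ\le a^2r^2\sigma^2(c^2+2|c|)=a^2r^2\big[1-(c^2+|c|-1)^2\big]\le a^2r^2,$$
and the claim follows from $R\ge r^4$.

Finally, let $u$ be the Mino time measured from the inner endpoint. Since $|\dot r|\ge r^2$, we have $a/r\le1-au$. Therefore
$$\Big|\dot\psi(T)\frac{dT}{dv}\Big|\le\int_0^T(1-au)^2du<\int_0^T\cos(au)\,du=\frac{\sin aT}{a}.\qquad\square$$

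Now consider ordinary rays with $v>0$ and $B=1$. Let $I(E)$ be the Mino time of the radial motion from $r_s$ to $r_o$, and let $G(E,\psi_o)=\int_0^{\psi_o}d\psi/\dot\psi$. The arc is determined by $I=G$, so
$$\frac{d\psi_o}{dE}=\dot\psi_o\,\Lambda,\qquad \Lambda=\partial_EI-\partial_EG.\tag{12}$$

**Lemma 2.** *Every stretch of an ordinary ray without a radial turning point contributes negatively to $\Lambda$. In particular, $\Lambda<0$ for direct rays.*

*Proof.* The contribution is $-\int W\,d\tau$, where
$$W=\frac{\partial_ER}{2R}+\frac{a^2E\sin^2\theta}{\dot\psi^2}.$$
Since $P\ge\kappa\sqrt\Delta$, we have
$$\partial_ER=2P(r^2+a^2)+2ac\kappa\Delta>0.\tag{13}$$
This gives $W>0$ for $E\ge0$.

For $E<0$, note that $\partial_E(P/\kappa)=(r^2+a^2\sigma^2)/\kappa^2>0$. So $R/\kappa^2$ increases with $E$, and
$$W>-\frac{ac}{\kappa}+\frac{a^2E\sin^2\theta}{\dot\psi^2}=\frac{a(aE\sin^2\theta-c)}{\kappa\dot\psi^2}.$$
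The last expression is positive, because $P>0$ forces $-c>a|E|$. $\square$

**Lemma 3.** *If an ordinary ray has a radial turning point between its endpoints, then $\Lambda>0$.*

The proof is longer and is given in App. B.

### C. Proof of Theorem 1

*Bijectivity.* First let $r_o\ne r_s$, and let $V_*$ be the maximum of $V$ on $[r_<,r_>]$. The rays of heading $\chi$ that reach $r_o$ can be arranged along a single path.

1. Its middle part consists of the vortical rays, $|v|/E\le a|\cos\theta_s|$.
2. For $v>0$, it continues through the direct ordinary rays, with $E$ decreasing from $1/a$ to $V_*$.
3. If $\tilde r\in[r_<,r_>]$, the path ends there with $V_*=\tilde V$, since no ray with a turning point joins the two radii. Otherwise the ray with $E=V_*$ has a turning point at an endpoint. The path then continues through the rays with a turning point, with $E$ increasing from $V_*$ to $\tilde V$.
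4. For $v<0$, steps 2 and 3 apply after the relabeling $(\chi,v,\psi)\to(\pi-\chi,-v,-\psi)$.

By Sec. IV A this list is exhaustive. The arc $\psi_o$ is continuous along the path, and it is strictly increasing by Lemmas 1–3.

As $E\to\tilde V$, the range of integration approaches or contains a double zero of $R$, so $I\to\infty$ by Fatou's lemma. Near this limit, Eqs. (8) and (11) bound $|\dot\psi|$ away from zero. Thus $\psi_o\to\pm\infty$ at the two ends of the path, and every real value occurs exactly once.

Next let $r_o=r_s$. The ray must then be ordinary, so $\psi_o\ne0$, and we may take $v>0$. If $r_s\ne\tilde r$, it has a turning point and $V(r_s)<E<\tilde V$. By Lemma 3, $\psi_o$ increases from $0$ to $\infty$ over this interval. If $r_s=\tilde r$, only the spherical orbit qualifies, and its arc takes every positive value once.

*Regularity.* The map is analytic, so it remains to show that $\mathcal J=\dot r\,\delta\psi-\dot\psi\,\delta r$ is nonzero. Here $\delta$ denotes a variation of the initial direction at fixed $\chi$ and $\tau$. This condition does not depend on how the momentum is scaled.

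For vortical rays, $\mathcal J=\dot r_o\,d\psi_o/dv\ne0$. For ordinary rays with $B=1$, use $\dot r_s$ as the parameter. Then $\delta E=2\dot r_s/\partial_ER(r_s)$, and there are three cases.

- If $\dot r_s\dot r_o\ne0$, then $\mathcal J=\dot r_o\dot\psi_o\Lambda\,\delta E\ne0$.
- If $\dot r_s\ne0=\dot r_o$, then $\delta r=\delta E/V'(r_o)\ne0$, so $\mathcal J\ne0$.
- If $\dot r_s=0$, then $\delta E=\delta\psi=0$, and $\delta\ddot r=R''\delta r/2$ with $\delta r(0)=0$ and $\delta\dot r(0)=1$. The solution is $\dot r/\ddot r_s$ if $r_s$ is a turning point, and a hyperbolic sine for a spherical orbit. Neither vanishes for $\tau>0$, so again $\mathcal J\ne0$.

A bijective analytic local diffeomorphism has an analytic inverse. This proves Theorem 1. $\square$

## V. The lens equation

We now prove Theorem 2. A ray that ends at $\theta_o\ne\theta_s$ has $\psi_o\ne0$, and exactly one of its two labels has $\psi_o>0$. By Theorem 1, the rays from the source to the circle $(r_o,\theta_o)$ are therefore in bijection with the great-circle arcs from $(\theta_s,\phi_s)$ to the parallel $\theta=\theta_o$.

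### A. One loop at each order

Let such an arc end at azimuth $\phi_s+\bar\phi$. The angular distance $d$ between its endpoints obeys
$$\cos d=\cos\theta_s\cos\theta_o+\sin\theta_s\sin\theta_o\cos\bar\phi,\tag{14}$$
and $0<d<\pi$ by our assumption on $\theta_o$. For each $\bar\phi$ there is exactly one arc of order $N$, namely
$$\psi_o=\begin{cases}N\pi+d,& N\text{ even, heading toward the endpoint},\\ (N+1)\pi-d,& N\text{ odd, heading away from it}.\end{cases}\tag{15}$$
Its heading and length are analytic and periodic in $\bar\phi$. Theorem 1 now gives (i), with $\bar\phi$ as a one-to-one parameter on the loop. If $\theta_o$ is a pole, there is a single arc of each order, which proves the last claim of (ii).

Let $\Phi_N(\bar\phi)$ and $T_N(\bar\phi)$ be the total rotation and the elapsed coordinate time along the loop. By Eqs. (2) and (9), they are analytic and $2\pi$-periodic. The ray meets the receiver exactly when
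$$\bar\phi+\Phi_N(\bar\phi)-\Omega T_N(\bar\phi)\equiv\phi_0+\Omega t_s-\phi_s\pmod{2\pi}.\tag{16}$$
The left side defines an analytic circle map of degree one. Every value thus has finitely many preimages, and their total multiplicity is odd. This proves (ii).

At the two excluded latitudes, Theorem 1 still lists all the rays. There the loops of adjacent orders are joined by a full circle of rays whose arc is a multiple of $\pi$.

### B. First light

Consider a ray with $\psi_o>\pi$. It is ordinary, with labels $(\chi,v,\dot r_s)$ and $v>0$.

The ray labeled $(\pi-\chi,v,\dot r_s)$ has the same $E$, $B$ and $c$, and hence the same radial motion. Since $\sin^2\theta$ has period $\pi$ in $\psi$, the two rays reach $\psi=\pi$ with the same $\tau$, $t$ and $\Phi$. They therefore meet at that event.

If $\cos\chi\ne0$, they meet at a nonzero angle. If $\cos\chi=0$, the event is a limit of such meetings between neighboring rays, so it is conjugate to the source. In both cases the rest of the ray lies in the chronological future of the source [9, Sec. 4.5].

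The exterior is globally hyperbolic. (Causal curves obey $|dr/dt|\le\Delta/r^2$, so they reach neither $r_+$ nor infinity in finite $t$.) The causal future of the source is therefore closed. By (ii) the receiver enters it, and so it does at a first event. That event is not in the chronological future, so it is reached by a ray with $\psi_o\le\pi$. Since $\theta_o\ne\pi-\theta_s$, this ray has order zero. All later events on the receiver lie in the causal future as well, which proves (iii). $\square$

## VI. Comparison to previous work

References [2–4] classify and solve the geodesic equation for given conserved quantities and initial data. Theorem 1 supplies the converse, by showing which conserved quantities belong to given endpoint data. It also covers cases set aside in Ref. [2], including $E=0$, critical orbits and $a=M$. For ordinary rays, our $\vartheta$ is the Jacobi amplitude of Ref. [2] up to a sign and a shift. The step taken here is to hold the great circle fixed while the remaining constant varies.

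Viergutz [5] formulated the two-point problem as a two-dimensional root search. Zhou, Zhong, Chen and Cardoso [6] implemented it with the integrals of Ref. [2], searching eight sign sectors and omitting vortical rays.

The closest work is that of Zhu [7], who reduced the search to two successive one-dimensional problems for equatorial sources. That paper also identified image multiplicity with the winding of one azimuthal function. It checks the required uniqueness numerically, and its single-curve picture is restricted to sources nearer the equator than the observer. Our heading and order differ from the screen angle and order used there, so we do not prove that numerical statement literally. Instead we obtain a reduction of the same kind that is rigorous and has no such restriction.

Hasse and Perlick [10] used Morse theory to prove that a worldline avoiding the caustic has infinitely many images. They allow general worldlines and a charged black hole. For uniformly rotating worldlines in Kerr, Theorem 2 places an image at every order and needs no assumption about caustics. Their potentials $\Psi_\pm$ equal $-V/c$ at $c=\pm\sin\theta$, up to sign.

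Comparing separated period integrals, and pairing geodesics by reflection as in Sec. V B, are familiar methods for ellipsoids [11].

We do not determine the number of solutions of Eq. (16) for an off-axis receiver. It can exceed one because of the extended caustics of Kerr [7,12].

## VII. Recipe for trajectories

To find the rays of order $N$ between a source and a receiver, proceed as follows.

1. For a trial angle $\bar\phi$, obtain $\chi$ and $\psi_o$ from Eqs. (14) and (15).
2. Compute $c$ and the maximum of $V$. Then find the ray with arc $\psi_o$ by bisection along the path of Sec. IV C. The arc is monotonic and takes every required value, so this step always converges to the unique solution.
3. Form $\lambda=Bc/E$ and $\eta=w\sigma^2/E^2$. The trajectory, and with it $\Phi_N$ and $T_N$, follows from the elliptic formulas of Refs. [2,4]. In degenerate cases one may integrate Eqs. (1), (2) and (7) directly.
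4. Solve Eq. (16) for $\bar\phi$.

At least one solution exists, and every ray of order $N$ arises in this way. For $N=0$, the smallest value of $T_0$ among the solutions is the earliest possible arrival time of any signal.

## Appendix A: Differentiating a turning-point integral

Let $U(y;E)$ be a polynomial in $y$ with a simple zero $y_t$. Suppose that $U>0$ on $(y_t,y_1]$, where $y_1$ may depend on $E$. Subscripts $y$ and $E$ denote derivatives. Choose $h(y)>0$ such that $hU_y-2h_yU>0$ on $[y_t,y_1]$, and set
$$f=\frac{U_E}{hU_y-2h_yU}.$$
Then
$$\frac{d}{dE}\int_{y_t}^{y_1}\frac{dy}{\sqrt U}=\left.\frac{dy_1/dE+fh}{\sqrt U}\right|_{y_1}-\int_{y_t}^{y_1}\frac{f_y\,h}{\sqrt U}\,dy.\tag{A1}$$

To see this, let $E$ change by $\delta$. The zero moves by $-\delta fh+O(\delta^2)$. We can therefore hold it fixed by a smooth substitution $y\to y-\delta fh+O(\delta^2)$, and then differentiate under the integral sign. The upper limit changes by $\delta(dy_1/dE+fh)$, and $dy/\sqrt U$ acquires the factor
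$$1-\delta\left[(fh)_y+\frac{U_E-fhU_y}{2U}\right]=1-\delta f_yh.$$
This gives Eq. (A1). In particular, the derivative is positive whenever
$$dy_1/dE>0,\qquad f\ge0,\qquad f_y\le0.\tag{A2}$$

## Appendix B: Radial integrals with a turning point

Here we prove Lemma 3. We have $B=1$, and $|aE|\le\frac12$ by Eq. (11). Define
$$J=\sqrt w\,I,\qquad H=\sqrt w\,G=\int\frac{d\vartheta}{\sqrt{1+\epsilon\sin^2\vartheta}},\qquad \epsilon=\frac{a^2E^2\sigma^2}{w},\qquad \mu=\frac{2ME\kappa^2}{w^{3/2}}.$$
Since $I=G$ on the ray, $\sqrt w\,\Lambda=\partial_EJ-\partial_EH$.

For $E\ge0$ we have $\epsilon_E\ge0$, and hence $\partial_EH\le0$. It then suffices to verify Eq. (A2) on each of the two radial legs. For $E<0$, the polar term has the unfavorable sign and must be estimated.

### Case (1): periapsis

Here $E>0$, because $V$ decreases to zero beyond $\tilde r$. With $y=Er/\sqrt w$, each leg of $J$ is an integral of the form (A1), with
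$$U=\frac{E^2R}{w^2}=(y^2+\epsilon)(y^2-1)+\mu y.\tag{B1}$$
The upper limit increases with $E$. We take $h=1$.

Let $r_t$ be the periapsis. We have $R(r_+)\ge0$, while $R<0$ just below $r_t$. So $R'$ is negative somewhere in $(r_+,r_t)$. It is positive at $r=0$ and at $r_t$. Therefore
$$U_y=4(y-y_a)(y-y_b)(y-y_c),\qquad y_a<0<y_b<y_c<y_t.$$

Next, at fixed $y$,
$$U_E=\epsilon_E(y^2-1)+\mu_Ey=\frac{2E}{w^3}\,\mathcal N,\qquad
\mathcal N=\frac{Ew}{2}\,\partial_ER-\frac r2R'+(1+a^2E^2)R.$$
We claim that $\mathcal N\ge0$ at some radius $r_*\ge r_+$ where $R'\le0$. There are two possibilities.

- If $P(r_+)>0$, let $r_*$ be the first zero of $R$ beyond $r_+$. There $P=\kappa\sqrt\Delta$ and $R'\le0$, so the claim follows from Eq. (13).
- If $P(r_+)\le0$, let $r_*\ge r_+$ be the zero of $P$. There $R'=-2\kappa^2(r_*-M)\le0$. Using $ac=(r_*^2+a^2)E$, we find
$$\mathcal N=\kappa^2(Mr_*-a^2)+\kappa E^2r_*^2\Delta(r_*)\ge0.$$

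Hence $U_E\ge0$ at some point of $(0,y_c]$. If $\epsilon_E>0$, it follows that $U_E=\epsilon_E(y-y_0)(y+1/y_0)$ with $0<y_0\le y_c$. Then
$$f=\frac{\epsilon_E}{4}\cdot\frac{y-y_0}{y-y_c}\cdot\frac{y+1/y_0}{y-y_b}\cdot\frac1{y-y_a}$$
is a product of positive nonincreasing factors for $y>y_c$. If $\epsilon_E=0$, then $\mu_E\ge0$, and $f=\mu_Ey/U_y$ is nonnegative and nonincreasing for the same reason. This establishes Eq. (A2).

### Case (2): apoapsis with $E\ge0$

In this case and the next, choose units with $r_+=1$, so that $a\le1$ and $2M=1+a^2$. Since $V$ increases up to the apoapsis,
$$P_+=P(r_+)=(1+a^2)E-ac>0.$$
Define
$$n=\frac E{\sqrt w},\qquad \rho=\frac{P_+}{\sqrt w},\qquad \nu=\frac{(1-a^2)\kappa^2}{P_+\sqrt w}.$$
With $y=\rho/(r-1)$, each leg of $J$ again has the form (A1), now with
$$U=\frac{y^4R}{P_+^2}=y^4+q_3y^3+q_2y^2+q_1y+q_0,\tag{B2}$$
$$q_3=4n-\nu,\qquad q_2=6n^2+\epsilon-1,\qquad q_1=4n^2\rho,\qquad q_0=n^2\rho^2.$$

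We have $n_E=w^{-3/2}$ and $\rho_E=(1+a^2-a^3Ec)\,w^{-3/2}>0$. So the upper limit increases with $E$, and $q_0,q_1,q_2$ are nondecreasing for $E\ge0$. For $q_3$, put $u=\kappa/P_+$. Then
$$w^{3/2}\nu_E=(1-a^2)\Big\{-2acwu+u^2\big[(1+a^2)(2a^2E^2-1)-a^3Ec\big]\Big\}.$$
Since $|aE|\le\frac12$, the square bracket is at most $-\frac12$. The braces are thus at most $2u-u^2/2\le2$, and $\partial_Eq_3\ge2w^{-3/2}>0$.

Now take $h=y$. Then
$$f=\frac{\partial_Eq_3+\partial_Eq_2/y+\partial_Eq_1/y^2+\partial_Eq_0/y^3}{2y+q_3-q_1/y^2-2q_0/y^3}.$$
The numerator is positive and nonincreasing. The denominator is increasing, and at $y_t$ it equals $U_y/y_t^2>0$. This establishes Eq. (A2).

### Case (3): apoapsis with $E<0$

Extend the ray to $r=r_+$ at both ends, which takes finite Mino time. By Lemma 2, this strictly decreases $\Lambda$. It therefore suffices to prove $\Lambda\ge0$ for the extended ray, for which $J=2\int_{y_t}^\infty dy/\sqrt U$ with $U$ as in Eq. (B2).

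Put $\gamma=-c$ and $e=-aE$. In the remainder of this appendix a prime denotes $d/de$. We must show that
$$-J'\ge-H'.\tag{B3}$$

*Reduction to a cubic.* Suppose that $\dot Y^2=Y^4+\mathcal AY^2+\mathcal BY+\mathcal C$, where the dot now refers to the rescaled time $\sqrt w\,\tau$. Direct substitution shows that $z=2\dot Y+2Y^2+\mathcal A$ obeys
$$\dot z=2Yz+\mathcal B,\qquad \dot z^2=z\big[(z-\mathcal A)^2-4\mathcal C\big]+\mathcal B^2.\tag{B4}$$
When $Y$ comes in from $+\infty$, we have $z\to0$ and $\dot z\to-\mathcal B$. When $Y$ returns to $+\infty$, we have $z\to\infty$.

In terms of $X=z-2\mathcal A/3$, the cubic in Eq. (B4) is $X^3-4g_2X-16g_3$, where $g_2$ and $g_3$ are the classical invariants of the quartic. Both (B1) and (B2) arise from $R/w$ by Möbius substitutions that preserve $dr/\sqrt{R/w}$ up to sign. They therefore have the same invariants [13], and their cubics differ only by a shift.

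For (B1), the cubic is
$$S(\zeta)=\zeta^3+2(1-\epsilon)\zeta^2+(1+\epsilon)^2\zeta+\mu^2.$$
For (B2), set $Y=y+q_3/4$. Using $2n\rho=2n^2+\epsilon-1+\kappa^2/w$, we find
$$\mathcal A=\epsilon-1+3n\nu-\tfrac38\nu^2,\qquad
\mathcal B=\frac{2n\kappa^2}{w}-\Big(\frac{1-\epsilon}{2}+3n^2\Big)\nu+\tfrac32n\nu^2-\tfrac18\nu^3<0.$$
The sign of $\mathcal B$ follows from $n<0\le\nu$ and $\epsilon<1$. The shift is $\zeta=z+\frac23(\epsilon-1-\mathcal A)$. Since $S>0$ for $\zeta\ge0$, the variable $z$ increases monotonically, and
$$J=\int_{\zeta_+}^\infty\frac{d\zeta}{\sqrt S},\qquad \zeta_+=\tfrac14\nu\big(\nu+8|n|\big)\ge0.\tag{B5}$$

*The polar term.* Apply Eq. (B4) to the quartic (B1) with $\mu=0$, and then substitute $y=1/\sin\vartheta$. This gives
$$J\le\int_0^\infty\frac{d\zeta}{\sqrt{S-\mu^2}}=\int_0^\pi\frac{d\vartheta}{\sqrt{1+\epsilon\sin^2\vartheta}}.$$
Since $H=J$, the arc of the extended ray is at most $\pi$. Also, $S\ge\zeta^3$ gives $J\le2/\sqrt{\zeta_+}$. Hence
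$$-H'=\frac{\epsilon'}2\int\frac{\sin^2\vartheta\,d\vartheta}{(1+\epsilon\sin^2\vartheta)^{3/2}}\le\epsilon'\min\Big(\frac\pi4,\frac1{\sqrt{\zeta_+}}\Big),\tag{B6}$$
where $\epsilon'=2e\sigma^2/w^2\ge0$.

*Bounds on the parameters.* The condition $P_+>0$ reads $\gamma>me$, with $m=(1+a^2)/a^2\ge2$. Thus $e<\gamma/2\le\frac12$, while $w=1-e^2$ and $\kappa=1-e\gamma$.

The same condition gives $4M^2E^2\le2e\gamma=2(1-\kappa)$. We also have $w^2\ge(1-e\gamma/2)^2\ge\kappa$. Therefore
$$\epsilon\le\tfrac13\gamma^2\sigma^2\le\tfrac1{12},\qquad \mu^2\le2(1-\kappa)\kappa^2\le\tfrac8{27},$$
and so
$$S\le\big(\zeta+\tfrac23\big)^3\quad\text{for }\zeta\ge0.\tag{B7}$$

Next,
$$\frac{\mu'}{\mu}=\frac{\sigma^2+(\gamma-e)(\gamma-2e)}{e\kappa w}\ge\frac{w}{2e^2\kappa}\,\epsilon'.$$
Since $\kappa\le1-2e^2$ and $(1-3e^2)(1-4e^2)\ge0$, this gives $\mu\mu'\ge3\mu^2\epsilon'$. Since $M\ge a$ and $\kappa\ge1-e$, it also gives
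$$\mu\mu'\ge\frac{2\kappa^3}{w^2}\epsilon'\ge\frac{2(1-e)}{(1+e)^2}\epsilon'\ge\tfrac49\epsilon'.$$
Combining the two bounds,
$$\mu\mu'-\mu^2\epsilon'\ge\tfrac23\mu\mu'\ge\tfrac8{27}\epsilon'.\tag{B8}$$

If $a=M$, then $\nu$ and $\zeta_+$ vanish identically. Otherwise,
$$\frac{\nu'}{\nu}=\frac m{\gamma-me}-\frac{2\gamma}{\kappa}+\frac ew\ge\frac{2\sigma^2}{\gamma-2e}=\frac{w^2\epsilon'}{e(\gamma-2e)}\ge4\epsilon',$$
because $e(\gamma-2e)\le\frac18$ and $w^2\ge\frac9{16}$. As $|n|$ increases with $e$, in either case
$$\zeta_+'\ge4\epsilon'\zeta_+.\tag{B9}$$

*The radial term.* Differentiating Eq. (B5) gives
$$-J'=\frac{\zeta_+'}{\sqrt{S(\zeta_+)}}+\int_{\zeta_+}^\infty\frac{\mu\mu'+\epsilon'\zeta(1+\epsilon-\zeta)}{S^{3/2}}\,d\zeta.$$
Integrating the derivative of $\zeta/\sqrt S$ gives the identity
$$\frac{\zeta_+}{\sqrt{S(\zeta_+)}}=\int_{\zeta_+}^\infty\frac{\frac12\zeta^3-\frac12(1+\epsilon)^2\zeta-\mu^2}{S^{3/2}}\,d\zeta.$$
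Use Eq. (B9), and move one of the four resulting copies of the boundary term into the integral. The numerator becomes
$$\mu\mu'-\mu^2\epsilon'+\tfrac12\epsilon'\zeta\big[(\zeta-1)^2-\epsilon^2\big].$$
By Eq. (B8), this is at least $\epsilon'g(\zeta)$, where
$$g(\zeta)=\tfrac8{27}+\tfrac12\zeta\big[(\zeta-1)^2-\tfrac1{144}\big]>0.$$
Equation (B7) now yields $-J'\ge\epsilon'\,\Xi(\zeta_+)$, with
$$\Xi(\zeta_+)=\frac{3\zeta_+}{(\zeta_++\frac23)^{3/2}}+\int_{\zeta_+}^\infty\frac{g(\zeta)\,d\zeta}{(\zeta+\frac23)^{9/2}}.$$

For $\zeta_+\ge1$, the first term alone is at least $3(3/5)^{3/2}/\sqrt{\zeta_+}>1/\sqrt{\zeta_+}$.

On $[0,1]$ the function $\Xi$ is increasing. Indeed, its derivative has the sign of
$$3\big(\tfrac23-\tfrac12\zeta\big)\big(\zeta+\tfrac23\big)^2-g(\zeta).$$
The first term is log-concave, so its minimum is attained at an endpoint and equals $\frac89$, whereas $g\le\frac{10}{27}$. Finally, Euler's beta integral gives
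$$\Xi(0)=\sqrt{\tfrac32}\left(\tfrac27+\tfrac5{14}-\tfrac1{1120}\right)=\tfrac{719}{1120}\sqrt{\tfrac32}>0.786>\frac\pi4.$$

In both ranges $\Xi(\zeta_+)$ exceeds the minimum in Eq. (B6). This proves Eq. (B3), and with it Lemma 3. $\square$

## References

[1] B. Carter, Phys. Rev. **174**, 1559 (1968).

[2] S. E. Gralla and A. Lupsasca, "Null geodesics of the Kerr exterior," Phys. Rev. D **101**, 044032 (2020), arXiv:1910.12881.

[3] G. Compère, Y. Liu and J. Long, "Classification of radial Kerr geodesic motion," Phys. Rev. D **105**, 024075 (2022).

[4] A. Cieślik, E. Hackmann and P. Mach, "Kerr geodesics in terms of Weierstrass elliptic functions," Phys. Rev. D **108**, 024056 (2023), arXiv:2305.07771.

[5] S. U. Viergutz, Astron. Astrophys. **272**, 355 (1993).

[6] L. Zhou, Z. Zhong, Y. Chen and V. Cardoso, "Forward ray tracing and hot spots in Kerr spacetime," arXiv:2408.16049.

[7] Q.-H. Zhu, "Caustics and image multiplicity of equatorial sources in Kerr spacetime," arXiv:2611.41060.

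[8] Y. Mino, Phys. Rev. D **67**, 084027 (2003).

[9] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973).

[10] W. Hasse and V. Perlick, "A Morse-theoretical analysis of gravitational lensing by a Kerr-Newman black hole," J. Math. Phys. **47**, 042503 (2006), arXiv:gr-qc/0511135.

[11] J. Itoh and K. Kiyohara, "The cut loci and the conjugate loci on ellipsoids," Manuscripta Math. **114**, 247 (2004).

[12] V. Bozza, "Optical caustics of Kerr spacetime: the full structure," Phys. Rev. D **78**, 063014 (2008), arXiv:0806.4102.

[13] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), §20.6.
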